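# Nearly root-n Gaussian and bootstrap approximation for suprema of empirical processes of Harris recurrent Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Ciolek approximated the supremum of a VC-type empirical process of a Harris chain by a Gaussian supremum. Their rate is about $n^{-1/4}$ under a one-step minorization and $n^{-1/6}$ in general. Under the same assumptions, and for every minorization order, we prove the bound $DK^{3/2}(\log n)^2/\sqrt n$, where $D$ measures the envelope and $K$ the entropy. This is optimal in $n$, $D$ and $K$ up to the factor $(\log n)^2$. The covariance may be singular. We also remove the $n^{-1/4}$ barrier for their wild regenerative block bootstrap.

## 1. Setting and results

### 1.1 Setting

Let $(X_t)_{t\ge0}$ be an aperiodic Harris recurrent chain on a countably generated space, with kernel $P$ and invariant probability $\pi$. It need not be stationary. Fix a minorization $P^m(x,\cdot)\ge\theta\nu$ for $x\in S$, where $\nu(S)=1$. Given the path, Nummelin splitting declares each $t\in\{m,2m,\dots\}$ a regeneration time, independently, with probability
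$$\omega_t=\theta\,1_S(X_{t-m})\frac{d\nu}{dP^m(X_{t-m},\cdot)}(X_t).$$
Let $T_0<T_1<\cdots$ be these times. The blocks $B_i=(X_{T_{i-1}},\dots,X_{T_i-1})$, $i\ge1$, have lengths $\ell_i$, and $\beta=E\ell_1$. Write $\check f(B)$ for the sum of $f$ over a block $B$, and $f^\circ=f-\pi f$. We use the following standard properties [MT, Chapters 10 and 17].

- The $T_i$ are randomized stopping times. The split chain from time $T_i$ onward has law $P_\nu$ and is independent of $T_0,\dots,T_i,X_0,\dots,X_{T_i-m}$.
- The blocks are stationary and one-dependent, and independent if $m=1$. The $\ell_i$ are i.i.d.
- $E\check f(B_1)=\beta\,\pi f$. In particular $\nu\le\beta\pi$.

For a class $\mathcal F$ with envelope $F$, put $\mathbb G_nf=n^{-1/2}\sum_{t<n}f^\circ(X_t)$. Let $G$ be the separable centered Gaussian process with covariance
$$\Sigma(f,g)=\beta^{-1}E\big[\check f^\circ(B_1)\check g^\circ(B_1)+\check f^\circ(B_1)\check g^\circ(B_2)+\check f^\circ(B_2)\check g^\circ(B_1)\big].$$
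The following conditions are Assumption 2.2 of [CC].

**(A1)** $\mathcal F$ is pointwise measurable.

**(A2)** For some $\mathsf A\ge4$ and $\mathsf V\ge1$, $N(\mathcal F,L^2(Q),\varepsilon\|F\|_{Q,2})\le(\mathsf A/\varepsilon)^{\mathsf V}$ for all finitely supported $Q$ and $0<\varepsilon\le1$.

**(A3)** $\|T_0\|_{\psi_1}$ and $\|\ell_1\|_{\psi_1}$ are finite. For some $D\ge1$ and $\underline\sigma>0$,
$$\|\check F(B_1)\|_{\psi_1}\le D,\qquad E\sum_{t<T_0}F(X_t)\le D,\qquad \inf_{f}\beta\Sigma(f,f)\ge\underline\sigma^2 .$$

The class and $\mathsf A,\mathsf V,D$ may depend on $n\ge2$. Set $K=\mathsf V\log(\mathsf A\vee n)$ and
$$\rho_n=\sup_x\Big|P\big(\sup_f\mathbb G_nf\le x\big)-P\big(\sup_fG(f)\le x\big)\Big|.$$
Constants $c,C$ depend only on $m,\underline\sigma,\|T_0\|_{\psi_1},\|\ell_1\|_{\psi_1}$.

### 1.2 Previous results

Choi and Ciolek [CC, Theorem 2.3] bound $\rho_n$ by $C(D^4K^5/n)^{1/4}$ for $m=1$, and by $C(D^6K^7/n)^{1/6}$ for $m>1$, plus a remainder of order at least $DK^{3/2}n^{-1/4}$. Their bootstrap bound, for $m=1$, is slower than $n^{-1/4}$.

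For **independent** vectors with unrestricted covariance, the $n^{-1/4}$ rate of [CCKK22] was recently improved to $n^{-1/3}$ by Gao and Zhang [GZ]. Lopes and Masini [LM] and Chernozhukov, Chetverikov, Kato and Koike [CCKK26] then reached nearly $n^{-1/2}$, the latter with the sharp power $(\log p)^{3/2}$ of the dimension $p$.

For **dependent** vectors, the results known to us are as follows.

- Chang, Chen and Wu [CCW] obtain $n^{-1/6}$ under $m$-dependence and $n^{-1/9}$ under strong mixing.
- Bong, Kuchibhotla and Rinaldo [BKR] obtain nearly $n^{-1/2}$ under $m$-dependence, but need a nondegenerate covariance. Fine discretizations of function classes are typically almost singular.
- The martingale bounds of Su and Sun [SS] restrict the correlations. They also contain at least the square root of the fluctuation of the predictable variation, which for a Markov chain typically gives $n^{-1/4}$.

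Inserting [CCKK26] into the argument of [CC] does not improve the rate. The blocks are dependent when $m>1$, and even for $m=1$, replacing the random number of blocks by its mean costs $n^{-1/4}$.

### 1.3 New results

**Theorem 1.** *Under (A1)–(A3), for every $m\ge1$,*
$$\rho_n\le Cr_n,\qquad r_n:=\frac{DK^{3/2}(\log n)^2}{\sqrt n}.$$

Section 6 shows that $DK^{3/2}/\sqrt n$ is a lower bound in general. In the density estimation problem of [CC], with bandwidth $h$, one has $D\asymp h^{-1/2}$ and $K\asymp\log n$. The Gaussian approximation error improves from about $(nh^2)^{-1/4}$ to $(\log n)^{7/2}(nh)^{-1/2}$.

For the bootstrap, let $m=1$. Cut the sample just before each $t\in\{1,\dots,n-1\}$, independently, with probabilities $\hat\omega_t$ that may depend arbitrarily on the data. Let $\hat B_i$ be the blocks between consecutive cuts, with lengths $\hat\ell_i$. With $\hat\pi$ the empirical measure and $\zeta_i$ independent standard normals, put
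$$\mathbb G_n^\zeta f=n^{-1/2}\sum_i\zeta_i\{\check f(\hat B_i)-\hat\ell_i\,\hat\pi f\}.$$
Let $\rho_n^*$ be the Kolmogorov distance between $\sup_fG(f)$ and the law of $\sup_f\mathbb G^\zeta_nf$ given the data and the cuts. Define
$$\Omega_\epsilon=\{|\hat\omega_t-\omega_t|\le\epsilon\,\omega_t(1-\omega_t)\text{ for all }1\le t<n\}.$$

**Theorem 2.** *Assume (A1)–(A3), $m=1$ and, as in [CC], $F\le D$. For $0\le\epsilon\le1/2$, with probability at least $P(\Omega_\epsilon)-Cr_n$,*
$$\rho_n^*\le Cr_n^*,\qquad r_n^*:=\frac{DK^{3/2}(\log n)^{5/2}}{\sqrt n}+\epsilon DK(\log n)^{3/2}.$$

If the splitting probabilities are known, take $\epsilon=0$. Suppose instead that a transition density estimate with mean squared uniform error $\alpha_n$ is plugged in, under conditions (B3) and (B4) of [CC]. Suppose also that $\omega_t\le1/2$, which halving $\theta$ ensures. Then $P(\Omega_\epsilon^c)=O(\alpha_n/\epsilon^2)$ by Markov's inequality. The choice $\epsilon=n^{-1/4+\gamma/2}/D$ recovers the trade-off in [CC, Theorem 3.4]. Theorem 2 also allows every smaller $\epsilon$.

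Both theorems rest on a finite-dimensional result. For random vectors write $d(U,V)=\sup_x|P(U\le x)-P(V\le x)|$, with coordinatewise inequalities.

**Theorem 3.** *Let $Y_1,\dots,Y_N$, $N\ge2$, be martingale differences in $\mathbb R^p$ with $\|Y_k\|_\infty\le\eta$ and $EY_kY_k^\top=\Gamma/N$, where $\Gamma$ has unit diagonal. Assume:*

**(M)** *For all $a\le b$, the joint law of $(Y_k)_{k\in[a,b]}$ and $(Y_k)_{k\notin[a-1,b+1]}$ is within $N^{-2}$ in total variation of the product of their two laws.*

*Then, for $Z\sim N(0,\Gamma)$ and an absolute constant $C$,*
$$d\Big(\sum_kY_k,Z\Big)\le C\eta\,\log^{3/2}(pN)\log N .$$

Nothing further is assumed about $\Gamma$ or the conditional covariances.

**Relation to earlier methods.** Logistic smoothing, direct boundary estimates and thin-layer bounds are used for independent sums in [CCKK26]. Log-concave facet functions and their Fisher information appear in [LM], building on [GZ]. Lemmas 5 and 6 are versions of these estimates, proved by Nazarov's normal-cone argument.

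The main new step is Section 3.3. Under dependence, conditional covariances need not be dominated by $\Gamma$, so we do not bound the Taylor remainders one at a time. Log-concavity bounds their absolute values by quadratic terms and signed remainders, and the signed remainders telescope along the martingale.

## 2. Standard tools

Let $Z$ be a centered Gaussian vector in $\mathbb R^p$ with variances at least $\sigma^2$.

**(N)** Nazarov's inequality [N, CCK17]: for $u>0$,
$$P(Z\le x+u\mathbf 1)-P(Z\le x)\le u(\sqrt{2\log p}+2)/\sigma .$$
Consequently, if $P(\|U-U'\|_\infty>u)\le\delta$, then $d(U',Z)\le d(U,Z)+\delta+C_\sigma u\sqrt{\log 2p}$. The same holds for scalars compared with $\max_jZ_j$.

**(G)** Gaussian comparison [CCKK22, Proposition 2.1]: if $Z'$ is centered Gaussian and the covariances differ entrywise by at most $\delta$, then $d(Z,Z')\le C_\sigma\sqrt\delta\log 2p$.

**(D)** The inequalities of Dudley and Borell: suppose a separable centered Gaussian process has standard deviations at most $v$, and $\varepsilon v$-covering numbers at most $(C\mathsf An/\varepsilon)^{C\mathsf V}$ in its canonical metric for $\varepsilon\le1$. Then its absolute supremum is at most $Cv\sqrt K$ with probability at least $1-1/n$.

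**Smoothing.** For $\lambda>0$ define
$$h(w)=q_0(w)=\Big(1+\sum_{j=1}^pe^{\lambda w_j}\Big)^{-1},\quad q_j=e^{\lambda w_j}q_0,\quad h_j=-\partial_jh=\lambda q_0q_j,\quad s=\sum_{j=1}^ph_j.$$
Then $h(w)=P(w\le\chi)$, where $\chi_j=\lambda^{-1}\log(E_j/E_0)$ for independent standard exponentials $E_0,\dots,E_p$. Also $P(|\chi_j|>u/\lambda)\le2e^{-u}$. Each $h_j$ is log-concave, and
$$0<h_j\le s\le\lambda,\qquad \|\nabla\log h_j\|_1\le3\lambda.\tag{1}$$
Since $x\log(1/(px))\le1/p$, positive numbers $x_1,\dots,x_p$ satisfy
$$\sum_jx_j\log(\lambda/x_j)\le1+\log(\lambda p)\sum_jx_j .\tag{2}$$

## 3. Proof of Theorem 3

Constants in this section are absolute. Put $\Lambda=\log(pN)$. Since $\eta\ge N^{-1/2}$, we may assume $N\ge100$ and $\eta\Lambda^{3/2}\le1$. Take $\lambda=\kappa/\eta\le\sqrt N$, where $\kappa\le10^{-3}$ is a sufficiently small constant.

A superscript $t$ denotes Gaussian smoothing, as in $h^t(w)=Eh(w+\sqrt tZ)$. With $\Delta=\sum_{j,l}\Gamma_{jl}\partial_j\partial_l$, we have $\partial_th^t=\frac12\Delta h^t$. The functions $h_j^t,s^t$ satisfy (1), and $h^t_j$ is log-concave by Prékopa's theorem. By (1), a shift of sup-norm at most $5\eta$ changes $h_j^t$ by a factor of at most 2.

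Fix $w\in\mathbb R^p$ and put $W_k=w+\sum_{i\le k}Y_i$, with $Y_i=0$ for $i\le0$. **All estimates are uniform in $w$.** Call $(k,t)$ *admissible* if $k\ge N/4$ or $t\ge1/8$.

### 3.1 Anti-concentration

**Lemma 4.** *If $(k,t)$ is admissible, then $Es^t(W_k)\le C\sqrt\Lambda$.*

*Proof.* For $t\ge1/8$ use (N), since $h^t(x)=P(x+\sqrt tZ\le\chi)$ and $-s^t$ is its derivative in direction $\mathbf 1$. For $k\ge N/4$, uniformity in $w$ reduces the claim to $t=0$.

The Jacobian $\mathsf H$ of $q=(q_1,\dots,q_p)$ is symmetric, and
$$\mathsf H[v,v]=\lambda\sum_{0\le j<l\le p}q_jq_l(v_j-v_l)^2,\qquad v_0:=0 .$$
The terms with $j=0$ show that $\langle\mathsf H,\Gamma\rangle\ge s$. Also $|\mathsf H[u,v]|\le\lambda\|u\|_\infty\|v\|_\infty$. A shift with $\|y\|_\infty\le5\eta$ changes each $q_jq_l$ by a factor $1+O(\kappa)$, so
$$|(\mathsf H(x+y)-\mathsf H(x))[u,v]|\le C\kappa\,(\mathsf H(x)[u,u]+\mathsf H(x)[v,v]).$$

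With all indices restricted to $[1,k]$, let $\bar Y_i=\sum_{|l-i|\le1}Y_l$ and $V_i=W_k-\sum_{|l-i|\le2}Y_l$. Then
$$Y_i\cdot\{q(W_k)-q(W_k-\bar Y_i)\}\ge\mathsf H(V_i)[Y_i,\bar Y_i]-C\kappa\big(\mathsf H(V_i)[Y_i,Y_i]+\mathsf H(V_i)[\bar Y_i,\bar Y_i]\big).$$
By (M), at a cost $CN^{-2}$ in expectation, we may treat $Y_i$ as independent of $W_k-\bar Y_i$, and $(Y_i,\bar Y_i)$ as independent of $V_i$. Orthogonality gives $EY_i\bar Y_i^\top=\Gamma/N$ and $E\bar Y_i\bar Y_i^\top\preceq3\Gamma/N$. For small $\kappa$, therefore,
$$E[Y_i\cdot q(W_k)]\ge\frac{Es(V_i)}{2N}-\frac C{N^2}\ge\frac{Es(W_k)}{4N}-\frac C{N^2}.$$
Summing over $i$ and using $\|q\|_1\le1$ gives $Es(W_k)\le16E\|\sum_{i\le k}Y_i\|_\infty+C$.

By (M), the odd-indexed $Y_i$ are within $1/N$ in total variation of an independent family, and so are the even-indexed ones. Their sums are bounded by $N\eta$. Bernstein's inequality thus gives $E\|\sum_{i\le k}Y_i\|_\infty\le C(\sqrt\Lambda+\eta\Lambda+\eta)\le C\sqrt\Lambda$. ∎

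### 3.2 Gaussian derivative bounds

**Lemma 5.** *Let $\Gamma$ be nonsingular, $\Phi(b)=P(Z\le b)$ and $\partial=\sum_j\partial_j$. For $R\ge2$,*
$$|\Delta\partial\Phi(b)|\le CR^3\{\Phi(b+\mathbf 1/R)-\Phi(b)+p^2e^{-R^2/2}\}.$$

*Proof.* Write $Z_j=a_j\cdot g$, with $g$ standard Gaussian and $a_j$ linearly independent unit vectors. Let $\theta_{jl}$ be the angle between $a_j$ and $a_l$, and $\mathcal P=\{y:a_j\cdot y\le b_j\ \forall j\}$. Let $\mathcal P_j$ and $\mathcal P_{jl}$ be the faces where the indicated constraints are equalities. Let $\mu_j,\mu_{jl}$ be the integrals of the standard Gaussian density $\phi$ over these faces. Then $\partial_j\Phi=\mu_j$, and $\partial_j\partial_l\Phi=\mu_{jl}/\sin\theta_{jl}$ for $j\ne l$.

Conditioning on $Z_j$ gives
$$\partial_j\Phi=(2\pi)^{-1/2}e^{-b_j^2/2}P(Z_l-\Gamma_{jl}Z_j\le b_l-\Gamma_{jl}b_j\ \ \forall l\ne j).$$
The probability is constant in the direction $\Gamma e_j$, so $\sum_l\Gamma_{jl}\partial_l\partial_j\Phi=-b_j\mu_j$. Hence
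$$\Delta\Phi=-\sum_jb_j\mu_j,\qquad \partial\mu_j=-b_j\mu_j+\sum_{l\ne j}\tan(\theta_{jl}/2)\mu_{jl},$$
and so
$$-\Delta\partial\Phi=\sum_j(1-b_j^2)\mu_j+\sum_{j<l}(b_j+b_l)\tan(\theta_{jl}/2)\mu_{jl}.$$
All points of $\mathcal P_{jl}$ have the same projection $z_{jl}$ onto $\mathrm{span}(a_j,a_l)$. Since $|b_j+b_l|=|(a_j+a_l)\cdot z_{jl}|\le2\cos(\theta_{jl}/2)|z_{jl}|$,
$$|\Delta\partial\Phi|\le\sum_j(1+b_j^2)\mu_j+\sum_{j<l}\theta_{jl}|z_{jl}|\mu_{jl}.\tag{3}$$
We have $\mu_j\le e^{-b_j^2/2}$ and $\mu_{jl}\le e^{-|z_{jl}|^2/2}$. The terms with $|b_j|>R$ or $|z_{jl}|>R$ therefore contribute at most $Cp^2R^2e^{-R^2/2}$.

For each remaining face, consider the points $y+v$, where $y$ is in the face, $|v|\le1/R$, and $v$ is a strictly positive combination of its one or two normals. These sets are disjoint: $y$ is the projection of $y+v$ onto $\mathcal P$, and $v$ determines the normals by linear independence. They lie outside $\mathcal P$ and inside the polyhedron with thresholds $b+\mathbf 1/R$. Moreover $|y\cdot v|\le1$, so $\phi(y+v)\ge c\phi(y)$. Summing over these faces,
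$$R^{-1}\sum\mu_j+R^{-2}\sum\theta_{jl}\mu_{jl}\le C\{\Phi(b+\mathbf 1/R)-\Phi(b)\}.$$
Insert this into (3). ∎

Define
$$I^t=\sum_j\frac{(\nabla h_j^t)^\top\Gamma\,\nabla h_j^t}{h_j^t},\qquad J^t=\sum_j|\Delta h_j^t| .$$

**Lemma 6.** *Let $(k,t)$ be admissible and $t\ge1/N$. For any random $y$ with $\|y\|_\infty\le\eta$,*
$$E(I^t+J^t)(W_k+y)\le C\Lambda^{3/2}/t.$$

*Proof.* Tilt the law of a standard Gaussian $g$ by the density $h_j(x+\sqrt t\,\Gamma^{1/2}g)/h_j^t(x)\le\lambda/h_j^t(x)$. Integration by parts shows that the tilted mean is $\mu=\sqrt t\,\Gamma^{1/2}\nabla h_j^t/h_j^t$. Jensen's inequality for $e^{\mu\cdot g}$ gives $e^{|\mu|^2}\le(\lambda/h_j^t)e^{|\mu|^2/2}$. With (2), this yields
$$I^t\le\frac2t\sum_jh_j^t\log(\lambda/h_j^t)\le\frac2t(\Lambda s^t+1).$$
By log-concavity, $\Delta h_j^t$ is at most the $j$th term of $I^t$. Hence $J^t\le2I^t+|\Delta s^t|$.

Since $h^t(x)=E\Phi((\chi-x)/\sqrt t)$, Lemma 5 with $R=2\sqrt\Lambda$ gives
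$$|\Delta s^t(x)|\le C(\Lambda/t)^{3/2}\Big\{\int_0^{\sqrt t/R}s^t(x-u\mathbf 1)\,du+N^{-2}\Big\}.$$
Both sides are continuous in $\Gamma$, so this also holds for singular $\Gamma$. Finally, $Es^t(W_k+y-u\mathbf 1)\le C\sqrt\Lambda$ by (1) and Lemma 4. ∎

### 3.3 Summing the Taylor remainders

Suppressing $t$, put
$$R_j(x,y)=h_j^t(x+y)-h_j^t(x)-\nabla h_j^t(x)\cdot y,\qquad Q_j(x,y)=\frac{(\nabla h_j^t(x)\cdot y)^2}{h_j^t(x)} .$$
We claim that, for $\|y\|_\infty\le2\eta$,
$$\sup_{0\le v\le1}|R_j(x,vy)|\le4Q_j(x,y)-3R_j(x,y).\tag{4}$$
Indeed, $\psi(v)=\log h_j^t(x+vy)-\log h_j^t(x)$ is concave. Let $z=\psi'(0)$ and $\gamma=z-\psi(1)\ge0$. By (1), $|z|,|\psi(1)|\le1$. Since $v\psi(1)\le\psi(v)\le vz$,
$$R_j(x,vy)/h_j^t(x)=e^{\psi(v)}-1-vz\in[-\gamma,z^2].$$
At $v=1$ this equals $(e^z-1-z)-(e^z-e^{\psi(1)})\le z^2-\gamma/3$. Solving for $\gamma$ proves (4).

Let $\delta_j=\{\nabla h_j^t(W_{k-1})-\nabla h_j^t(W_{k-2})\}\cdot Y_k$, and define
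$$\begin{aligned}
a(k,t)&=E\sum_jQ_j(W_{k-1},Y_k),& b(k,t)&=E\sum_jQ_j(W_{k-2},Y_k),\\
r(k,t)&=E\sum_j\sup_{0\le v\le1}|R_j(W_{k-1},vY_k)|,& e(k,t)&=E\sum_j|\delta_j|,
\end{aligned}$$
and $u(k,t)=Es^t(W_k)$. Set
$$\tau=\eta^2\Lambda\ge4/N,\qquad t_k=\tau+1-k/N,\qquad M=\Lambda^{3/2}\log N.$$

**Lemma 7.** $\sum_{k=1}^N\{r(k,t_k)+e(k,t_k)\}\le CM$.

*Proof.* First fix $t$. The martingale property gives $E\sum_jR_j(W_l,W_k-W_l)=u(k)-u(l)$ for $l<k$. Thus (4) implies
$$r(k)\le4a(k)+3\{u(k-1)-u(k)\}.\tag{5}$$
Next apply (4) to each term in the identity
$$\delta_j=R_j(W_{k-2},Y_{k-1}+Y_k)-R_j(W_{k-2},Y_{k-1})-R_j(W_{k-1},Y_k).$$
Using $Q_j(x,y+y')\le2Q_j(x,y)+2Q_j(x,y')$, we get
$$e(k)\le4a(k)+12a(k-1)+8b(k)+6\{u(k-2)-u(k)\}.\tag{6}$$
By (1), $h_j^t(W_{k-2})\le2h_j^t(W_{k-1})$ and $|\delta_j|\le9\kappa h_j^t(W_{k-1})$. Hence $Q_j(W_{k-1},Y_k)\le4Q_j(W_{k-2},Y_k)+18\kappa|\delta_j|$, so
$$a(k)\le4b(k)+18\kappa\,e(k).\tag{7}$$

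We sum these inequalities along shifted diagonals. Put $\mathcal A_i=\sum_{k=1}^Na(k-i,t_k)$, define $\mathcal B_i$ and $\mathcal E_i$ likewise from $b$ and $e$, and put
$$\mathcal U_i=\sum_{k=1}^N\{u(k-i-1,t_k)-u(k-i,t_k)\}.$$
Every pair $(l,t)$ with $l\ge k-N/2$ and $t\ge t_k/2$ is admissible, because $t_k<1/4$ forces $k>3N/4$. Also $N^{-1}\sum_k1/t_k\le C\log N$.

Since $\sum_jQ_j\le\lambda$, condition (M) gives $b(l,t)\le N^{-1}EI^t(W_{l-2})+C\lambda N^{-2}$. By Lemma 6, $\mathcal B_i\le CM$ for $0\le i\le N/2-2$.

The sum $\mathcal U_i$ telescopes:
$$\mathcal U_i=u(-i,t_0)-u(N-i,t_N)-\frac12\sum_{k=1}^N\int_{t_k}^{t_{k-1}}E\Delta s^t(W_{k-i-1})\,dt .$$
By Lemmas 4 and 6, $\mathcal U_i\le CM$ for $0\le i\le N/2-1$.

For $0\le i\le N/2-2$, (6) and (7) now give
$$\mathcal E_i\le4\mathcal A_i+12\mathcal A_{i+1}+CM,\qquad\mathcal A_i\le CM+18\kappa\,\mathcal E_i .$$
Therefore $\mathcal A_i\le CM+\frac12\mathcal A_{i+1}$. Iterating, and ending with the trivial bound $\mathcal A_i\le N\lambda\le N^{3/2}$, gives $\mathcal A_0,\mathcal A_1\le CM$. Thus $\mathcal E_0\le CM$, and (5) bounds the sum of the $r(k,t_k)$. ∎

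### 3.4 The replacement argument

Write $t=t_k$ and $Y=Y_k$, with coordinates $Y^{(j)}$. Integrating $\partial_jh^t=-h_j^t$ along a segment gives
$$h^t(W_k)-h^t(W_{k-1})=\nabla h^t(W_{k-1})\cdot Y+\tfrac12\nabla^2h^t(W_{k-1})[Y,Y]-\sum_jY^{(j)}\int_0^1R_j(W_{k-1},vY)\,dv .$$
The first term has mean zero, and the last has absolute mean at most $\eta\,r(k,t)$. We make three changes in the expectation of the quadratic term.

1. Replace $W_{k-1}$ by $W_{k-2}$. This costs at most $\eta\,e(k,t)$.
2. Replace $YY^\top$ by $\Gamma/N$. This costs $CN^{-2}$ by (M), since $|\nabla^2h^t[Y,Y]|\le3\lambda^2\eta^2\le1$.
3. Move the argument of $\Delta h^t$ back to $W_{k-1}$. This costs $C\eta\Lambda^{3/2}/(Nt)$, by the bound on $J^t$ in Lemma 6.

Lemma 7 therefore gives
$$\sum_k\Big|Eh^{t_k}(W_k)-Eh^{t_k}(W_{k-1})-\frac{E\Delta h^{t_k}(W_{k-1})}{2N}\Big|\le C\eta M.\tag{8}$$

Gaussian integration by parts gives
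$$\Delta^2h^t(x)=\sqrt{2/t}\;E\big[Z\cdot\nabla\Delta h^{t/2}(x+\sqrt{t/2}\,Z)\big].$$
Condition on $Z$, apply Lemma 6, and use $E\|Z\|_\infty\le C\sqrt\Lambda$. This gives $E|\Delta^2h^t(W_{k-1})|\le C\Lambda^2t^{-3/2}$ for $t\ge t_k$. By Taylor's formula in $t$,
$$\sum_k\Big|Eh^{t_{k-1}}(W_{k-1})-Eh^{t_k}(W_{k-1})-\frac{E\Delta h^{t_k}(W_{k-1})}{2N}\Big|\le\frac{C\Lambda^2}{N\sqrt\tau}\le C\eta\Lambda^{3/2}.\tag{9}$$

Together, (8) and (9) give $|Eh^\tau(W_N)-h^{1+\tau}(w)|\le C\eta M$ for every $w$. Equivalently,
$$d\Big(\sum_kY_k+\xi,\;Z+\xi\Big)\le C\eta M,$$
where $\xi=\sqrt\tau Z'-\chi$ is independent noise and $Z'$ is a copy of $Z$. Since $P(\|\xi\|_\infty>C\eta\Lambda)\le C/N$, two applications of (N) remove $\xi$ at a cost $C\eta\Lambda^{3/2}$. ∎

## 4. Proof of Theorem 1

We may assume that $r_n$ is below a small constant, so $n$ is large. Put $H=F+\pi F$. By (A3), $\pi F\le D$ and $\|\check H(B_1)\|_{\psi_1}\le CD$. The block formula for $\pi$ and the Markov property give, for nonnegative or integrable path functionals $\Upsilon$,
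$$E_\pi\Upsilon(X_0,X_1,\dots)=\beta^{-1}E\sum_{T_0\le t<T_1}\Upsilon(X_t,X_{t+1},\dots).\tag{10}$$

### 4.1 Mixing, moments and discretization

**Lemma 8.** *For all integers $t,L\ge1$,*
$$\|\nu P^t-\pi\|_{TV}+\int\|P^t(x,\cdot)-\pi\|_{TV}\,\pi(dx)\le Ce^{-ct},\tag{11}$$
$$E\exp\Big(\frac cD\sum_{i=1}^L\check H(B_i)\Big)+E_\pi\exp\Big(\frac cD\sum_{t<L}H(X_t)\Big)\le C^L.\tag{12}$$
*In particular $\|H\|_{\pi,8}\le CD$.*

*Proof.* Each $m$-step transition regenerates with conditional probability at most $\theta$. So $\beta\ge m/\theta$, and $P(\ell_1=m)=\theta\ge c$. Let $u_k$ be the $P_\nu$-probability that $km$ is a regeneration time, with $u_0=1$. The quantitative Kendall theorem [B, Theorem 3.2] gives $|u_k-u_\infty|\le Ce^{-ck}$. Its constants depend only on a lower bound for $P(\ell_1=m)$ and an exponential moment bound for $\ell_1/m$.

Decomposing at the last regeneration,
$$\nu P^{km}=\sum_{j\le k}u_{k-j}P_\nu(X_{jm}\in\cdot\,,\,T_0>jm).$$
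The $j$th measure has mass at most $Ce^{-cj}$. So $\nu P^{km}$ converges exponentially fast in total variation, and its limit is $\pi$ by ergodicity. Monotonicity in $t$ gives the first half of (11).

The same decomposition gives $P_{\nu P^{km}}(T_0>jm)\le\sum_{i\ge j}P(\ell_1>im)$. Letting $k\to\infty$ gives $P_\pi(T_0>t)\le Ce^{-ct}$. The second half of (11) follows by integrating
$$\|P^t(x,\cdot)-\pi\|_{TV}\le P_x(T_0>t/2)+\sup_{t'\ge t/2}\|\nu P^{t'}-\pi\|_{TV}.$$

For the first half of (12), separate odd and even blocks and use Cauchy–Schwarz. A window of length $L$ starting in $B_1$ is covered by $B_1,\dots,B_L$. The second half thus follows from (10) and Cauchy–Schwarz, after halving $c$. ∎

**Lemma 9.** *There are $f_1,\dots,f_p\in\mathcal F$ with $\log p\le CK$, and a map $f\mapsto f^*\in\{f_1,\dots,f_p\}$ with $\pi|f-f^*|\le Dn^{-4}$, such that each of the following holds with probability at least $1-C/n$:*
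$$\sup_f|G(f)-G(f^*)|\le\frac{CD\sqrt K}n,\qquad\sup_f\sum_{T_0\le t<n}|f-f^*|(X_t)\le CDK\log n .$$

*Proof.* By the law of large numbers, (A2) extends to $Q=\pi$ with $4\mathsf A$ in place of $\mathsf A$. This provides the net. For $g=f-f'$,
$$\Sigma(g,g)\le3E\check g^\circ(B_1)^2\le3\big(E|\check g^\circ(B_1)|\;E|\check g^\circ(B_1)|^3\big)^{1/2}\le CD^{3/2}(\pi|g|)^{1/2}.$$
Thus (D) gives the first bound. Dudley's theorem also gives a tight version of $G$ that is continuous in $L^1(\pi)$. By (A1) and dominated convergence, we may therefore take $\mathcal F$ countable throughout.

Let $b=CD\log n$. With probability at least $1-C/n$, every $i\le n$ has $2\check F(B_i)\le b$ and $\ell_i\le n$. Call a block good if it satisfies these two bounds. Put $g_f(B)=b^{-1}\sum_{x\in B}|f-f^*|(x)\in[0,1]$ on good blocks, and $g_f=0$ on other blocks.

It suffices to bound $\sup_f\sum_ig_f(B_i)$ by $CK$ separately over odd and over even $i\le n$. In each case the blocks are i.i.d. and $E\sum_ig_f(B_i)\le1$. With independent copies $B_i'$, Markov's inequality gives
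$$P\Big(\sup_f\sum_ig_f(B_i)>u\Big)\le2P\Big(\sup_f\sum_i\{g_f(B_i)-2g_f(B_i')\}>u-4\Big).$$
Condition on the unordered pairs $\{B_i,B_i'\}$. The good blocks contain at most $2n^2$ points, and $F\le b/2$ at each of them. Apply (A2) to their empirical measure, separately for each value of $f^*$. This shows that $e^{CK}$ of the functions $g_f$ form a 1-net in the $\ell^1$ distance over these blocks.

For $x,y\in[0,1]$, the inequality $e^z\le1+z+z^2$ gives $e^{(x-2y)/8}+e^{(y-2x)/8}\le2$. Averaging over the swaps within pairs bounds the last probability by $e^{CK-(u-6)/8}$. Take $u$ to be a large multiple of $K$. ∎

Put
$$\sigma_j^2=\Sigma(f_j,f_j)\in[c,CD^2],\qquad\mathbf f=(f_j^\circ/\sigma_j)_{j\le p},\qquad Z=(G(f_j)/\sigma_j)_{j\le p},$$
and let $\Gamma$ be the covariance of $Z$. Then $\|\mathbf f\|_\infty\le CH$ pointwise. For a sufficiently large constant $C_1$, set
$$L=\lceil C_1\log n\rceil,\qquad N=\lfloor n/L\rfloor-1,\qquad n_0=n-NL\in[L,2L).$$

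### 4.2 The stationary chain

We show that under $P_\pi$,
$$d(W,Z)\le Cr_n,\qquad W:=n^{-1/2}\sum_{t<NL}\mathbf f(X_t).\tag{13}$$

We use the martingale decomposition of Gordin and Lifšic. By Cauchy–Schwarz,
$$\|P^t\mathbf f(x)\|_\infty^2\le C\,(P^tH^2(x)+\pi H^2)\,\|P^t(x,\cdot)-\pi\|_{TV}.$$
By Lemma 8, $\|P^t\mathbf f\|_\infty$ has $L^4(\pi)$ norm at most $CDe^{-ct}$. Hence $\mathbf g=\sum_{t\ge0}P^t\mathbf f$ solves $\mathbf g-P\mathbf g=\mathbf f$ $\pi$-a.e., and $\|\mathbf g\|_\infty$ has $L^4(\pi)$ norm at most $CD$. Moreover,
$$\|\mathbf g(x)\|_\infty\le CE_x\sum_{t<L}H(X_t)+\sum_{t\ge L}\|P^t\mathbf f(x)\|_\infty.$$
Apply Jensen's inequality and (12) to the first term, and Markov's inequality to the second. This gives
$$\pi(\|\mathbf g\|_\infty>CDL)\le n^{-20}.\tag{14}$$

The variables
$$\xi_t=\mathbf g(X_{t+1})-P\mathbf g(X_t)=\mathbf f(X_t)+\mathbf g(X_{t+1})-\mathbf g(X_t)$$
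are martingale differences. To identify their covariance, write
$$\sum_{i=1}^k\check{\mathbf f}(B_i)=\sum_{T_0\le t<T_k}\xi_t+\mathbf g(X_{T_0})-\mathbf g(X_{T_k}).$$
The boundary terms are bounded in $L^2$, since $\nu\le\beta\pi$. By orthogonality and (10), the martingale sum has covariance $k\beta E_\pi\xi_0\xi_0^\top$. Dividing covariances by $k\beta$ and letting $k\to\infty$ gives $E_\pi\xi_0\xi_0^\top=\Gamma$.

Let $Y_k^0=n^{-1/2}\sum_{t=(k-1)L}^{kL-1}\xi_t$ and $\eta=CDL/\sqrt n$. The $\mathbf g$-terms telescope. So (12) and (14) give $E\|Y^0_k\|_\infty^4\le C$ and $P(\|Y_k^0\|_\infty>\eta)\le3n^{-20}$. Define
$$Y_k=Y_k^0\,1\{\|Y_k^0\|_\infty\le\eta\}-E\big[Y_k^0\,1\{\|Y_k^0\|_\infty\le\eta\}\mid X_{(k-1)L}\big].$$
These are stationary martingale differences bounded by $2\eta$, and $E\|Y_k-Y_k^0\|_\infty^2\le Cn^{-10}$. Consequently $\mathrm{Cov}(\sum_{k\le N}Y_k)=\Gamma+O(L/n)$ entrywise, and $\|W-\sum_kY_k\|_\infty\le C\eta$ with probability at least $1-C/n$.

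Each $Y_k$ is a function of $X_{(k-1)L},\dots,X_{kL}$. The groups in (M) therefore depend on three stretches of the chain, separated by gaps of length $L$. By the Markov property and (11), the distance in (M) is at most $3Ce^{-cL}\le N^{-2}$.

Apply Theorem 3 after rescaling the coordinates by factors $1+O(L/n)$, and then apply (G) and (N). This gives
$$d(W,Z)\le C\big(\eta K^{3/2}\log n+K\sqrt{L/n}+\eta\sqrt K+1/n\big)\le Cr_n,$$
which is (13).

### 4.3 The initial segment

Return to the given initial law. The variable $\Xi=\sum_{t<T_0}H(X_t)$ is only known to satisfy $E\Xi\le CD$. Markov's inequality would lose the rate, so we use approximate independence.

Let $W'=n^{-1/2}\sum_{n_0\le t<n}\mathbf f(X_t)$. With probability at least $1-C/n$ we have $T_1\le L/2$ and, by (12) and Lemma 9,
$$\Big|\sup_f\mathbb G_nf-\max_j\sigma_jW_j'\Big|\le\delta(\Xi):=n^{-1/2}(\Xi+CDK\log n).$$
The chain after $T_1$ is independent of $(\Xi,T_1)$. Given these two variables, on $\{T_1\le L/2\}$, the law of $X_{n_0}$ is $\nu P^{n_0-T_1}$. By (11), $(\Xi,W')$ is within $C/n$ in total variation of a pair $(\Xi,W)$ with independent components. So (13) and (N) give
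$$\begin{aligned}
P\big(\sup_f\mathbb G_nf\le x\big)&\le P\big(\max_jG(f_j)\le x+\delta(\Xi)\big)+Cr_n\\
&\le P\big(\max_jG(f_j)\le x\big)+C\sqrt K\,E\delta(\Xi)+Cr_n ,
\end{aligned}$$
where $G$ is independent of $\Xi$. The lower bound is proved in the same way, and $\sqrt K\,E\delta(\Xi)\le Cr_n$. Finally, Lemma 9 and (N) replace $\max_jG(f_j)$ by $\sup_fG(f)$ at a cost $CDK/n$. ∎

## 5. Proof of Theorem 2

We first prove an exponential deviation bound for the bootstrap with the true blocks. A change of measure then transfers it to the estimated blocks.

### 5.1 Concentration

**Lemma 10.** *Let $\Theta$ be a bounded function of $k\ge2$ independent variables. Suppose $\sum_i(\Theta-\Theta_i)^2\le v^2$ everywhere, where $\Theta_i$ does not depend on the $i$th variable. Then, for $u\ge1$,*
$$P\big(|\Theta-E\Theta|>Cv\sqrt{u\log k}\big)\le2e^{-u}.$$

*Proof.* Let $A$ be an event with $P(A)\ge e^{-u}$. Start from $P(\cdot\mid A)$ and resample each coordinate at rate one. Let $E_i$ denote integration over coordinate $i$. The density $\varrho_t$ at time $t$ satisfies
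$$\partial_t\varrho_t=\sum_i(E_i\varrho_t-\varrho_t),\qquad\varrho_t\ge(1-e^{-t})E_i\varrho_t.$$
Its entropy $\mathcal H(t)=E\varrho_t\log\varrho_t$ lies in $[0,u]$. Since $(x-y)\log(x/y)\ge(x-y)^2/\max(x,y)$,
$$-\mathcal H'(t)=\sum_iE(\varrho_t-E_i\varrho_t)\log\frac{\varrho_t}{E_i\varrho_t}\ge(1-e^{-t})\sum_iE\frac{(\varrho_t-E_i\varrho_t)^2}{\varrho_t}.$$
By Cauchy–Schwarz,
$$|\partial_tE\varrho_t\Theta|=\Big|\sum_iE(\varrho_t-E_i\varrho_t)(\Theta-\Theta_i)\Big|\le v\Big(\frac{-\mathcal H'(t)}{1-e^{-t}}\Big)^{1/2}.$$
The integral of this over $[1/k,\log(ek)]$ is at most $Cv\sqrt{u\log k}$.

Changing one coordinate changes $\Theta$ by at most $2v$. In expectation, at most one coordinate is resampled before time $1/k$, and at most one has not been resampled by time $\log(ek)$. Hence $|E[\Theta\mid A]-E\Theta|\le4v+Cv\sqrt{u\log k}$. Apply this to the upper and lower tail events. ∎

For the rest of this section, $h$ is the function of Section 2 with $\lambda=n$.

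**Lemma 11.** *Let $U_1,\dots,U_k$, $2\le k\le n$, be i.i.d. in $\mathbb R^p$, where $\log p\le CK$. Suppose $\|U_i\|_\infty\le\eta$ and $kEU_{1j}^2\in[1/4,1]$. Let $V$ be Gaussian, with any mean and with variances at least $1/8$, and let $Z_1\sim N(0,kEU_1U_1^\top)$. Take $U,V,Z_1,\zeta$ independent. For $u\ge1$, with probability at least $1-2e^{-u}$,*
$$\Big|E\Big[h\Big(V+\sum_i\zeta_iU_i\Big)\,\Big|\,U\Big]-Eh(V+Z_1)\Big|\le C\eta\big\{K\sqrt{u\log n}+(K\log n)^{3/2}\big\}.$$

*Proof.* Call the conditional expectation $\Theta$, and let $\Theta_i$ be its value when $U_i$ is replaced by $0$. Fix $U$, and put
$$Y=V+\sum_i\zeta_iU_i,\qquad\mu_j=Eh_j(Y),\qquad\mu_{ij}(z)=E[h_j(Y)\mid\zeta_i=z].$$
Then
$$\Theta-\Theta_i=-\sum_jU_{ij}\int_0^\infty\{\mu_{ij}(z)-\mu_{ij}(-z)\}P(\zeta_i>z)\,dz .$$
For $z\ge0$ the normal tail is at most twice the normal density. So $|\Theta-\Theta_i|\le2\eta\sum_jE|\mu_{ij}(\zeta_i)-\mu_j|$.

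The law tilted by $h_j(Y)/\mu_j$ has relative entropy at most $\log(\lambda/\mu_j)$. Relative entropy with respect to a product measure dominates the sum of the marginal relative entropies. Pinsker's inequality therefore gives
$$\sum_i\big(E|\mu_{ij}(\zeta_i)-\mu_j|\big)^2\le2\mu_j^2\log(\lambda/\mu_j).$$
By (N), $\sum_j\mu_j\le C\sqrt K$. Minkowski's inequality, Cauchy–Schwarz and (2) now yield
$$\Big(\sum_i(\Theta-\Theta_i)^2\Big)^{1/2}\le C\eta\sum_j\mu_j\sqrt{\log(\lambda/\mu_j)}\le C\eta K .$$
Lemma 10 bounds $|\Theta-E\Theta|$.

Since $h$ is a mixture of orthant indicators, $|E\Theta-Eh(V+Z_1)|\le d(\sum_i\zeta_iU_i,Z_1)$. Replace $\zeta_i$ by $\zeta_i1\{|\zeta_i|\le4\sqrt{\log n}\}$. This changes the sum with probability $O(n^{-7})$ and its covariance by $O(n^{-7})$. Theorem 3 and (G) then bound the distance by $C\eta(K\log n)^{3/2}$. ∎

### 5.2 True blocks

Assume that $r_n^*$ is below a small constant. Keep $f_j,\sigma_j,\mathbf f,Z,L$ from Section 4, enlarging $C_1$ if needed. Put
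$$u=4\log n+n\epsilon^2,\qquad U_i=n^{-1/2}\check{\mathbf f}(B_i)1\{\ell_i\le L\},\qquad\eta=CDL/\sqrt n .$$
The $U_i$ are i.i.d. and bounded by $\eta$, and $nEU_1U_1^\top=\beta\Gamma+O(n^{-4})$ entrywise. Both $u/n$ and $\eta^2(K+u)$ are small, and the bound of Lemma 11 is at most $Cr_n^*$.

By Bernstein's inequality, outside an event of probability $Ce^{-u}$ the number of complete blocks is within $C\sqrt{nu}$ of $n/\beta$. Fix a deterministic $k\le n$ in this range and a threshold $y\in\mathbb R$. Split $U_1,\dots,U_k$ into two halves. By Chernoff's bound, the second half has $\sum_iU_{ij}^2\ge1/8$ for all $j$, except with probability $pe^{-c/\eta^2}\le e^{-u}$.

Apply Lemma 11 twice, each time giving $V$ the mean $(-y/\sigma_j)_j$.

1. Condition on the second half and use its multiplier sum as $V$. This replaces the first half by a Gaussian vector with the expected covariance.
2. Use that Gaussian vector as $V$ to replace the second half.

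By (G) and (N), $N(0,kEU_1U_1^\top)$ is within $CK\sqrt{u/n}\le Cr_n^*$ of $Z$, using $\sqrt{k\beta/n}\,Z$ as an intermediate vector. So, with probability at least $1-5e^{-u}$,
$$\Big|P\Big(\max_j\sigma_j\Big(\sum_{i\le k}\zeta_iU_{ij}-\chi_j\Big)\le y\,\Big|\,U\Big)-P\big(\max_j\sigma_j(Z_j-\chi_j)\le y\big)\Big|\le Cr_n^*.$$
Take a union bound over $k$ and over the $n$-quantiles of the second distribution function, which is continuous. By monotonicity the bound then holds for all $y$. By (N), removing $\chi$ costs $CDK^{3/2}/n$.

Define an event $\mathcal N$ in terms of the data and the cuts. It occurs if all complete blocks have length at most $L$, but the conditional law of $\max_jn^{-1/2}\sum_i\zeta_i\check f_j^\circ(\hat B_i)$ is farther than $Cr_n^*$ from the law of $\max_jG(f_j)$. We have shown that, when the cuts are the true regeneration times,
$$P(\mathcal N)\le Cn^2e^{-u}.\tag{15}$$

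### 5.3 Estimated blocks

Let $\hat P$ be the joint law of the data and the estimated cuts. On $\Omega_\epsilon$, given the data, the likelihood ratio of the estimated to the true cuts exists and has second moment
$$\prod_{t:\,0<\omega_t<1}\Big(1+\frac{(\hat\omega_t-\omega_t)^2}{\omega_t(1-\omega_t)}\Big)\le e^{n\epsilon^2}.$$
By Cauchy–Schwarz and (15), $\hat P(\mathcal N\cap\Omega_\epsilon)\le(Cn^2e^{n\epsilon^2-u})^{1/2}\le C/n$.

On $\Omega_\epsilon$ we also have $\hat\omega_t\ge\omega_t/2$. We may therefore couple the estimated cuts to contain the true regeneration times thinned with probability $1/2$. The delay and the gaps of the thinned process have exponential tails. So, outside probability $C/n$, we have $T_0\le L$ and all $\hat\ell_i\le L$ on $\Omega_\epsilon$.

Theorem 1 for $\mathcal F\cup(-\mathcal F)$, together with (D), gives $\sup_f|\hat\pi f-\pi f|\le CD\sqrt{K/n}$ outside probability $Cr_n$. Work on these events and on that of Lemma 9. Two replacements remain.

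*Centering.* The variable $n^{-1/2}\sum_i\zeta_i\hat\ell_i$ has conditional variance at most $L$. Replacing $\hat\pi f$ by $\pi f$ thus changes $\mathbb G_n^\zeta$ by at most $CD\sqrt{K/n}\log n$, with conditional probability at least $1-1/n$.

*Discretization.* For $g=(f-f^*)^\circ$, the conditional variance of $n^{-1/2}\sum_i\zeta_i\check g(\hat B_i)$ is at most
$$\frac{4DL}n\sum_{t<n}|g(X_t)|\le\frac{CD^2K(\log n)^2}n .$$
The canonical distance of the $\pi$-centered multiplier process is at most $\sqrt n(\hat\pi+\pi)|f-f'|$, so (D) applies. Replacing $f$ by $f^*$ thus changes the supremum by at most $CDK\log n/\sqrt n$, with conditional probability at least $1-1/n$.

By (N), these two replacements cost at most $Cr_n$ in Kolmogorov distance. So does replacing $\max_jG(f_j)$ by $\sup_fG(f)$. Outside $\mathcal N$ we conclude that $\rho_n^*\le Cr_n^*$. ∎

## 6. Sharpness

The following is the known skewed example for independent data (see [CCK23, Proposition 2.1] and [CCKK26]), expressed in our parameters.

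Let $D\ge2$, $p\ge n$ and $D(\log p)^{3/2}\le c\sqrt n$, with $c$ small. Let the $X_t$ be i.i.d. vectors with $p$ independent centered coordinates, each taking the values $D$ and $-1/D$. Each coordinate has variance 1 and third moment $D-1/D$. Let $\mathcal F$ consist of the coordinate maps. Then (A1)–(A3) hold with blocks of length one, $K=\log p$, and $2D$ in place of $D$.

Choose $x$ with $P(N(0,1)>x)=1/p$, so that $x^2\asymp K$. Feller's version of Cramér's expansion for bounded summands [F, Theorem 1] gives, with absolute constants,
$$\gamma:=\log\frac{P(\mathbb G_nf_1>x)}{P(N(0,1)>x)}=\frac{(D-1/D)x^3}{6\sqrt n}+O\Big(\frac{Dx}{\sqrt n}+\frac{D^2x^4}n\Big)\asymp\frac{DK^{3/2}}{\sqrt n}.$$
Therefore
$$\rho_n\ge(1-1/p)^p-(1-e^\gamma/p)^p\ge(1-1/p)^p(1-e^{-\gamma})\ge c'\,\frac{DK^{3/2}}{\sqrt n}.$$
So Theorem 1 is optimal up to the factor $(\log n)^2$. We do not determine the best power of $\log n$.
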